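# Residual finiteness of outer automorphism groups of generalized Baumslag–Solitar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the generalized Baumslag–Solitar groups $G$ for which $\mathrm{Out}(G)$ is residually finite. The criterion can be checked algorithmically on any reduced labelled graph. When it holds, a finite index subgroup of $\mathrm{Out}(G)$ embeds in a product of groups $\mathrm{Out}(F_n)$ and a linear group.

In particular, $\mathrm{Out}(G)$ is virtually torsion-free if $G$ contains no $BS(1,n)$ with $n\ge2$. We also show that $\mathrm{Out}(G)$ has unbounded $p$-torsion only if $p$ divides an integral modulus. This answers two questions of Levitt.

The method extends to one-ended graphs of torsion-free hyperbolic groups with cyclic edge groups which contain no such $BS(1,n)$.

**Contents**

1. Introduction and statement of results
2. Basic facts
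3. Obstructions to residual finiteness
4. Finite quotients of $\mathrm{Out}(G)$
5. Groups satisfying the criterion
6. Further results

## 1. Introduction and statement of results

Consider the three groups
$$\begin{aligned}
G_1&=\langle a,b,t\mid tbt^{-1}=b^2,\ a^5=b^3\rangle,\\
G_2&=\langle G_1,s\mid sa^2s^{-1}=a^3\rangle,\\
G_3&=\langle G_2,c,u\mid c^5=b^9,\ uc^2u^{-1}=c^3\rangle .
\end{aligned}$$
In each of them, $t^{-k}bt^k$ is a $2^k$-th root of $b$. Conjugating $a$ by these roots, while fixing $b$ and $t$, produces a copy of $\mathbb Z[1/2]/3\mathbb Z$ in $\mathrm{Out}(G_1)$. This group is therefore not residually finite. In $G_2$ one must conjugate $s$ along with $a$. The resulting outer automorphisms have infinite order, and $\mathrm{Out}(G_2)$ is residually finite.

In $G_3$ residual finiteness is lost for a different reason. One may conjugate $c$ and $u$ either by $a$ or by $t^{-1}b^9t$. These two automorphisms commute in every finite quotient of $\mathrm{Out}(G_3)$, but not in $\mathrm{Out}(G_3)$.

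The $G_i$ are *generalized Baumslag–Solitar groups* (GBS groups): fundamental groups of finite graphs of infinite cyclic groups. Levitt [17] began the general study of $\mathrm{Out}(G)$ for these groups. We show that the two phenomena above are the only obstructions to residual finiteness of $\mathrm{Out}(G)$.

If a GBS group $G$ is solvable, then $\mathrm{Out}(G)$ is $GL_2(\mathbb Z)$ or is finitely generated and virtually abelian (see [9], [17]). We exclude this case.

### The criterion

A GBS group is represented by a *labelled graph* $\Gamma$. Each oriented edge $e$ carries a non-zero integer $\lambda_e$, which records the inclusion of its group into the group of its origin $o(e)$. We take $\Gamma$ to be *reduced*: labels $\pm1$ occur only on loops.

Call a vertex *ascending* if it carries a loop with labels $(1,q)$, up to sign, where $|q|\ge2$. Call it *ordinary* otherwise. At each ascending vertex $v$ choose one such loop $\ell_v$, with labels $(1,q_v)$. The other edges having an ascending endpoint are *spokes*. Let $\Gamma_0$ consist of the ordinary vertices and the edges between them.

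For an oriented edge $e$ with ordinary origin, let $X(e)$ be the smallest set of pairs which contains $(o(e),|\lambda_e|)$ and is stable under the moves
$$(o(f),k|\lambda_f|)\longmapsto(o(\bar f),k|\lambda_{\bar f}|)\qquad(f\subset\Gamma_0,\ k\ge1).$$
Consider the following conditions.

**(R1)** If $e$ is a spoke with ascending origin $v$, then $\lambda_e$ divides no power of $q_v$. Nor does it divide any $\lambda_fq_v^n$, where $n\ge0$ and $f\ne e$ is a spoke with origin $v$.

**(R2)** If $e$ has ordinary origin, then $X(e)$ is finite. It contains no pair $(o(f),k|\lambda_f|)$ with $f\neq e$ a spoke.

**(R3)** Let $p$ be a prime dividing some $q_v$. Remove from $\Gamma$ the vertices $v$ with $p\mid q_v$ and their loops $\ell_v$, keeping the interiors of all other edges. Then every remaining component contains a closed edge path $e_1\cdots e_r$ with $\prod\lambda_{\bar e_i}/\lambda_{e_i}\ne1$.

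**Theorem 1.1.** *Let $G$ be a non-solvable GBS group, represented by a reduced labelled graph $\Gamma$. The following are equivalent:*

1. *$\mathrm{Out}(G)$ is residually finite.*
2. *A finite index subgroup of $\mathrm{Out}(G)$ embeds in a group*
$$\mathrm{Out}(F_{n_1})\times\dots\times\mathrm{Out}(F_{n_k})\times GL_N(\mathbb Z[1/n]).$$
3. *$\Gamma$ satisfies (R1), (R2) and (R3).*

*One can decide from $\Gamma$ whether these conditions hold.*

### Finiteness properties and torsion

Suppose $G$ contains no $BS(1,n)$ with $n\ge2$. Building on work of Forester [12], Levitt proved that $\mathrm{Out}(G)$ is of type $F_\infty$, and left open whether it is virtually torsion-free [17, Theorem 5.2 and its proof]. The answer is positive.

**Corollary 1.2.** *Let $G$ and $\Gamma$ be as above. Then $\mathrm{Out}(G)$ is finitely generated and residually finite if and only if no edge group of $\Gamma$ is conjugate to a proper subgroup of itself.*

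*In this case $\mathrm{Out}(G)$ is virtually torsion-free and VF (some finite index subgroup has a finite classifying space). This applies whenever $G$ contains no $BS(1,n)$ with $n\ge2$.*

The next result answers the question following Corollary 3.13 of [17]. An *integral modulus* is an integer in the image of the modular homomorphism (see Section 2).

**Theorem 1.3.** *Let $G$ and $\Gamma$ be as above, and let $p$ be a prime. If $\mathrm{Out}(G)$ has elements of order $p^k$ for all $k$, then some edge group of $\Gamma$ is conjugate to a subgroup of itself whose index is divisible by $p$. In particular, $p$ divides an integral modulus.*

### Graphs of hyperbolic groups

GBS groups occur in cyclic JSJ decompositions as commensurators of edge groups, and our method applies there too.

**Theorem 1.4.** *Let $G$ be a one-ended group which splits as a finite graph of torsion-free hyperbolic groups with infinite cyclic edge groups. If $G$ contains no $BS(1,n)$ with $n\ge2$, then $\mathrm{Out}(G)$ is residually finite and virtually torsion-free.*

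The vertex groups need not be residually finite. The group $G_1$ shows that the hypothesis on $BS(1,n)$ cannot be dropped.

### Earlier work and methods

For unimodular groups (those which are virtually $F_n\times\mathbb Z$), Theorem 1.1 follows from the exact sequence of [17]. We use this case. Tree products of abelian groups were treated in [22]. The groups $\mathrm{Out}(BS(m,n))$ are known explicitly [7], [9], [10], and HNN extensions of $\mathbb Z^n$ are studied in [1].

Levitt and Minasyan [19] proved that $\mathrm{Out}(G)$ is residually finite for one-ended hyperbolic $G$. Theorem 1.4 extends the torsion-free case of their result. Ascari, Casals-Ruiz and Kazachkov [3] obtained exact sequences, involving centralizers, for automorphisms of graphs of groups with cyclic edge groups.

Condition (R1) appears in [17, Theorem 6.1], for a different purpose. The pairs defining $X(e)$ belong to the affine representation of [2]. The configurations in Section 3 are related to the mobile edges and $\mathcal A$-moves of Clay and Forester [8].

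The usual way to find finite quotients of $\mathrm{Out}(G)$, due to Grossman [13], uses finite quotients of $G$. But a GBS group is residually finite only if it is solvable or unimodular [18]. We restrict automorphisms to unimodular subgroups $M_w$, one for each ordinary vertex, and show that the kernel consists of twists. The main point is to detect these twists in finite quotients. For this we apply Grossman's idea to the subgroups $M_w$ together with the elements which compare adjacent restrictions. The finite quotients of the $M_w$ are not required to fit together into a quotient of $G$.

Section 2 contains preliminaries. Necessity of the criterion is proved in Section 3. Section 4 gives a general construction of finite quotients, which we apply in Section 5 to prove sufficiency. The remaining statements are proved in Section 6.

## 2. Basic facts

### Elliptic elements

We use the following facts from [17, Section 2]. Let $T$ be the Bass–Serre tree of a reduced labelled graph $\Gamma$. We write $G_v$, $G_e$ for stabilizers, and apply terminology about $\Gamma$ to lifts in $T$. A subgroup is *elliptic* if it fixes a point.

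The *elementary* GBS groups are $\mathbb Z$, $\mathbb Z^2$ and the Klein bottle group. If $G$ is not elementary, its elliptic subgroups do not depend on $\Gamma$, so they are permuted by $\mathrm{Aut}(G)$. A finitely generated subgroup containing a non-trivial elliptic element is a GBS group.

Fix a generator $x_0$ of a vertex group. Every elliptic element $x$ satisfies a relation $x^n=x_0^m$ with $n\neq0$, and we set $\iota(x)=m/n$. The *modular homomorphism* $\Delta:G\to\mathbb Q^*$ is defined by
$$\iota(gxg^{-1})=\Delta(g)\,\iota(x).$$
(This is the inverse of the convention in [17].) It factors through the fundamental group of the underlying graph, where its values are the products in (R3). If $G$ is non-elementary, automorphisms preserve $\Delta$, and the center of $G$ is trivial when $\Delta\ne1$.

A GBS group is *unimodular* if it has an infinite cyclic normal subgroup. Equivalently, it is virtually $F_n\times\mathbb Z$ for some $n\geq0$. This holds if $\Delta(G)\subset\{\pm1\}$.

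Suppose $h\ne1$ is elliptic and $ghg^{-1}=h^q$ with $|q|\ge2$. Then $\langle g,h\rangle\simeq BS(1,q)$, and the elements $g^{-k}hg^k$ generate a copy of $\mathbb Z[1/q]$.

For an ascending vertex $v\in T$, let $T_v$ be the component of the preimage of $\ell_v$ which contains $v$. Its stabilizer is
$$B_v=\langle G_v,t_v\rangle=R_v\rtimes\langle t_v\rangle\simeq BS(1,q_v),$$
where $R_v\simeq\mathbb Z[1/q_v]$ is the set of elliptic elements of $B_v$.

Call an edge *thick* if neither of its labels is $\pm1$. A non-thick edge at an ordinary vertex projects to a $(1,\pm1)$-loop, so its endpoints have the same stabilizer. It follows that the maximal elliptic subgroups are exactly the stabilizers of ordinary vertices. Distinct ordinary vertices of $\Gamma$ give non-conjugate subgroups.

If $e=uu'$ is thick, the fixed sets of $G_u$ and $G_{u'}$ are disjoint subtrees joined by $e$. Hence:
$$\text{an element centralizing both }G_u\text{ and }G_{u'}\text{ fixes }e. \tag{1}$$

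### Compressible subgroups

A subgroup $H\le A$ is *compressible in $A$* if it is conjugate in $A$ to a proper subgroup of itself.

**Lemma 2.1.** *Let $A$ act cocompactly on a tree with infinite cyclic stabilizers, and let $H\ne1$ be elliptic. For a vertex $u$ fixed by $H$, put $n(u)=[A_u:H]$.*

1. *If the $p$-adic valuation of $n(u)$ is unbounded, then $H$ is conjugate to a subgroup of $H$ whose index is divisible by $p$.*
2. *$H$ is compressible if and only if $n(u)$ is unbounded.*
3. *If $H$ is not compressible, its normalizer and centralizer are finitely generated.*

*Proof.* The values of $n$ at adjacent vertices differ by a ratio of labels, so only finitely many primes divide them.

For (1), take vertices $u_i$ in one orbit such that the $p$-adic valuation of $n(u_i)$ strictly increases. By Dickson's lemma, $n(u_i)$ divides $n(u_j)$ for some $i<j$. If $gu_j=u_i$, then $gHg^{-1}$ is a subgroup of $H$ of index $n(u_j)/n(u_i)$.

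This also proves one direction of (2). Conversely, if $gHg^{-1}\subsetneq H$, the elliptic groups $g^{-k}Hg^k$ contain $H$ with unbounded index.

If $u$ and $gu$ are fixed by $H$ and $n(u)=n(gu)$, then $g$ normalizes $H$. So when $n$ is bounded, the normalizer acts cocompactly on the locally finite fixed tree of $H$, with cyclic stabilizers. It is thus finitely generated, and the centralizer has index at most 2 in it. ∎

Let $T_A$ be a component of the preimage of $\Gamma_0$, with stabilizer $A$. If $o(e)\in T_A$, then $X(e)$ is the set of pairs $(\bar u,[G_u:G_e])$, where $u\in T_A$ is fixed by $G_e$ and $\bar u$ is its image in $\Gamma$. So (R2) says two things: $G_e$ is not compressible in $A$, and the only spokes with origin in $T_A$ which it may fix are translates of $e$.

To test whether $X(e)$ is finite, enumerate it until it closes up or two distinct pairs $(w,n)$, $(w,n')$ with $n\mid n'$ appear. By the proof above, the second event occurs exactly when $X(e)$ is infinite. The other conditions in the criterion are clearly decidable.

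### Unimodular groups

We denote profinite completion by a hat.

**Lemma 2.2.** *Let $M$ be a unimodular GBS group.*

1. *A finite index subgroup of $\mathrm{Out}(M)$ embeds in some $\mathrm{Out}(F_n)\times GL_N(\mathbb Z)$. Both $\mathrm{Out}(M)$ and $\mathrm{Aut}(M)$ are residually finite and virtually torsion-free.*
2. *If $L\le M$ is finitely generated, then $\widehat L\to\widehat M$ is injective.*
3. *The center of $M$ is dense in the center of $\widehat M$.*

*Proof.* Assertion (2) holds because groups which are virtually $F_n\times\mathbb Z$ are subgroup separable [21]. The other assertions are checked directly for the three elementary groups, so assume $M$ is not elementary.

By [17, Theorem 4.4], $\mathrm{Out}(M)$ is virtually $\mathbb Z^k\rtimes P$, where $P\le\mathrm{Out}(H)$ and $H$ is virtually non-abelian free. This semidirect product embeds in $P\times GL_{k+1}(\mathbb Z)$.

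Let $F\le H$ be a characteristic free subgroup of finite index. As $F$ has trivial center, $\mathrm{Aut}(H)/\mathrm{Inn}(F)$ embeds in $\mathrm{Out}(F)\times\mathrm{Aut}(H/F)$. It also maps onto $\mathrm{Out}(H)$ with finite kernel. Since $\mathrm{Out}(F)$ is virtually torsion-free, a finite index subgroup of $\mathrm{Out}(H)$ embeds in $\mathrm{Out}(F)$. The rest of (1) follows from [13], [4] and [17, Corollary 4.5].

For (3), let $Y$ be a minimal GBS tree for $M$. The kernel $Z$ of the action is infinite cyclic, and $\bar M=M/Z$ acts faithfully with finite stabilizers. Let $F\lhd\bar M$ be free of finite index. The finite group $\bar M/F$ acts faithfully on the graph $Y/F$, which has rank at least 2 and no vertex of valence 1. It therefore acts faithfully on $H_1(F)$.

A central element of the completion of $\bar M$ must then lie in $\widehat F$, whose center is trivial. So the center of $\widehat M$ lies in $\widehat Z$, on which $M$ acts through $\Delta:M\to\{\pm1\}$. It is $\widehat Z$ if $Z$ is central, and trivial otherwise. ∎

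### Twists

Consider a minimal graph of groups decomposition of a group $G$, whose tree is not a line. For each oriented edge $e$ with origin $v$, twisting around $e$ defines a homomorphism $D_e$ from the centralizer of $G_e$ in $G_v$ to $\mathrm{Out}(G)$. The class $D_e(z)$ has a representative which is the identity on $G_v$ and moves $e$ to $z^{-1}e$ in the tree.

Twists around distinct oriented edges commute. By [16, Proposition 3.1], the only further relations are
$$D_e(z)D_{\bar e}(z)=1\quad(z\in Z(G_e)),\qquad\prod_{o(e)=v}D_e(z)=1\quad(z\in Z(G_v)).$$
In particular (compare [17, Lemma 3.2]):
$$\text{if }\prod_fD_f(z_f)=1\text{ and }G_{o(e)}\text{ has trivial center, then }z_e\in G_e. \tag{2}$$

## 3. Obstructions to residual finiteness

In this section $G$ is a non-solvable GBS group. We prove that (1) implies (3) in Theorem 1.1.

Every finite quotient of $\mathbb Z[1/q]$ is generated by the image of $1$. This gives:

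**Lemma 3.1.** *Let $d$ be a homomorphism from $\mathbb Z[1/q]$ to a residually finite group. If $d(1)=1$, then $d$ is trivial. Any element commuting with $d(1)$ commutes with the image of $d$.* ∎

### Two configurations

For an oriented edge $e$ of $T$, remove the interiors of all translates of $e$. Let $T_e$ be the component containing $o(e)$, and $A_e$ its stabilizer. Thus $A_e$ is a vertex group of the one-edge splitting defined by $e$.

**Lemma 3.2.** *If $G_e$ is compressible in $A_e$ and fixes a thick edge of $T_e$, then $\mathrm{Out}(G)$ is not residually finite.*

*Proof.* Let $G_e=\langle h\rangle$, and let $C$ be the centralizer of $h$ in $A_e$. Compressibility provides a subgroup $R\simeq\mathbb Z[1/q]$ of $C$, with $|q|\ge2$ and $h$ corresponding to $1$. It also implies that $A_e$ has trivial center.

Let $f$ be the thick edge. Since $R$ is not cyclic, some $x\in R$ does not fix $f$. The stabilizers of both endpoints of $f$ lie in $C$. By (1), some $c\in C$ does not commute with $x$.

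If $\mathrm{Out}(G)$ is residually finite, $D_e(c)$ commutes with $D_e(x)$ by Lemma 3.1. By (2), we have $cxc^{-1}=xh^k$ for some $k$. Raising this to a non-zero power which takes $x$ into $\langle h\rangle$ gives $k=0$, a contradiction. ∎

**Lemma 3.3.** *Suppose $G=\langle A,t\mid tbt^{-1}=b^q\rangle$ is an HNN extension, with $1\neq b\in A$ and $|q|\ge2$. If some $c\in A\setminus\langle b\rangle$ commutes with $b$, then $\mathrm{Out}(G)$ is not residually finite.*

*Proof.* Write $G=A*_{\langle b\rangle}B$, with $B=\langle b,t\rangle=\mathbb Z[1/q]\rtimes\langle t\rangle$. For $r$ in the subgroup $\mathbb Z[1/q]$, let $\alpha_r$ be the identity on $A$ and conjugation by $r$ on $B$. Let $\beta$ be the identity on $A$ and send $t$ to $tc$.

Then $\beta$ commutes with $\alpha_b$. By Lemma 3.1, it suffices to show that $\beta$ and $\alpha_x$ do not commute in $\mathrm{Out}(G)$, where $x=t^{-1}bt$.

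Put $y=xb^{-1}\in B\setminus\langle b\rangle$. Then
$$\alpha_x\beta(t)=ytc,\qquad\beta\alpha_x(t)=c^{-1}yctc.$$
Both compositions are the identity on $A$, which fixes a single vertex in the tree of the amalgam. If they had the same outer class, they would differ by conjugation by an element of $A$. This is impossible: the first word lies in $ABA$, while the second is reduced with two syllables in $B$. ∎

From now on, assume that $\mathrm{Out}(G)$ is residually finite.

### Condition (R3)

Suppose a component $Y$ violates (R3) for a prime $p$. If $Y$ is a single open edge, subdivide it. Collapse all edges of $\Gamma$ except those joining a vertex of $Y$ to a removed vertex. The resulting splitting has a vertex with group $G_Y\subset\ker\Delta$, and its edges $e_1,\dots,e_k$ all have their origin at that vertex.

Each of the finitely many generators of $G_Y$ commutes with some non-trivial power of any given elliptic element. So there is an elliptic element $z\ne1$ which is central in $G_Y$ and belongs to every $G_{e_i}$.

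At the other end of $e_i$, the group $G_{e_i}$ lies in some $R_v$ with $p\mid q_v$. We obtain a homomorphism $r\mapsto z_i(r)$ from $\mathbb Z[1/p]$ to $R_v$, with $z_i(1)=z$. Define
$$d(r)=\prod_iD_{\bar e_i}(z_i(r)).$$
The relations between twists give $d(1)=1$. The vertex group at $o(\bar e_1)$ contains a group $B_v$, so it has trivial center. By (2), $d(r)\ne1$ whenever $z_1(r)\notin G_{e_1}$. This contradicts Lemma 3.1.

Note that (R3) forbids a second loop at an ascending vertex. In particular, all spokes are thick.

### Condition (R1)

Let $e,f$ be distinct spokes of $\Gamma$ with ascending origin $v$, and suppose $\lambda_e\mid\lambda_fq_v^n$. Choose lifts with the same origin. Then $G_f$ is compressible in $B_v\le A_f$, and it fixes the thick edge $t_v^{-n}e\subset T_f$. This contradicts Lemma 3.2.

Now suppose $\lambda_e$ divides a power of $q_v$. By the previous paragraph, $e$ is the only spoke at $v$, so $G=A*_{G_e}B_v$ for some $A$. If $b$ generates $G_e$, the divisibility assumption gives $B_v=\langle b,t_v\mid t_vbt_v^{-1}=b^{q_v}\rangle$. Lemma 3.3 applies, with $c$ a generator of the stabilizer of the other endpoint of $e$. This is again a contradiction.

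### Condition (R2)

Let $o(e)\in T_A$ and $H=G_e$. We use the following observation: a path in $T_A$ whose endpoints have different stabilizers contains a thick edge.

First suppose $H$ is compressible in $A$. If $e$ is a spoke, then $T_A\subset T_e$. By Lemma 2.1 and the observation, $H$ fixes a thick edge of $T_A$, contradicting Lemma 3.2.

If $e\subset T_A$, choose $g\in A$ with $G_{ge}\supsetneq H$. The segment from $e$ to $ge$ is fixed by $H$. On it there are two consecutive translates $e',e''$ of the unoriented edge $e$ with $G_{e'}=H\subsetneq G_{e''}$. Orient them so that their origins are joined by a path $\gamma$ containing neither edge. There are two cases.

- Suppose $e''=ke'$ for some $k\in G$. Then $k\in A_{e'}$, so $H$ is compressible in $A_{e'}$. The stabilizers of the endpoints of $\gamma$ contain $H$ with different indices, so $\gamma$ contains a thick edge. This contradicts Lemma 3.2.
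- Suppose $e''=k\bar e'$. Then $G$ is an HNN extension $\langle A_{e'},t\mid tbt^{-1}=b^q\rangle$, with $t=k^{-1}$, $\langle b\rangle=G_{e''}$ and $|q|\ge2$. The edge $e$ is thick, since $H$ is not a maximal elliptic subgroup. Lemma 3.3 gives a contradiction, with $c$ a generator of $G_{o(e'')}$.

Thus all sets $X(e)$ are finite.

Now suppose $H$ fixes a spoke $f$ with origin in $T_A$ which is not a translate of $e$. If $e\subset T_A$, all translates of $e$ on the segment from $e$ to $f$ have stabilizer $H$, because $H$ is not compressible in $A$. Replace $e$ by the last of them, oriented so that $f\subset T_e$. If $e$ is a spoke, $f\subset T_e$ holds already.

The ascending endpoint $v$ of $f$ satisfies $H\le B_v\le A_e$. So $H$ is compressible in $A_e$ and fixes the thick edge $f$. This contradicts Lemma 3.2, and (R2) is proved.

## 4. Finite quotients of $\mathrm{Out}(G)$

In this section $G$ is any group with trivial center, viewed as a subgroup of $\mathrm{Aut}(G)$. Let $U$ be a $G$-tree without inversions and with finite quotient.

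A *framing* of $U$ assigns subgroups $\mathrm{Aut}_\sigma\le\mathrm{Aut}(G)$ and $M_\sigma\le G$ to each vertex $\sigma$, and subgroups $E_\varepsilon\le L_\varepsilon\le G$ to each edge $\varepsilon$. The assignments are equivariant with respect to conjugation. We put $C_\sigma=\mathrm{Aut}_\sigma\cap G$, and let $Z_\sigma$ be the centralizer of $M_\sigma$ in $C_\sigma$. Three conditions are required, for every vertex $\sigma$ and every edge $\varepsilon=\sigma\sigma'$.

**(F1)** The image of $\mathrm{Aut}_\sigma$ in $\mathrm{Out}(G)$ has finite index. The group $\mathrm{Aut}_\sigma$ normalizes $M_\sigma$ and $L_\varepsilon$. Moreover $G_\sigma\subset M_\sigma$ and $(\mathrm{Aut}_\sigma\,\mathrm{Aut}_{\sigma'})\cap G\subset L_\varepsilon$.

Let $\mathrm{Out}_0(G)$ be the intersection of these finitely many images. Let $Q_\sigma$ be the image of $\mathrm{Aut}_\sigma$ in $\mathrm{Aut}(M_\sigma)$, divided by the image of $C_\sigma$. Restriction defines homomorphisms $\mathrm{Out}_0(G)\to Q_\sigma$. We denote the intersection of their kernels by $K$.

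An element $\Phi\in K$ has, for each $\sigma$, a representative $\varphi_\sigma\in\mathrm{Aut}_\sigma$ which centralizes $M_\sigma$. Since $G_\sigma\subset M_\sigma$, we may arrange that $\varphi_{g\sigma}=g\varphi_\sigma g^{-1}$. We call such an equivariant family a *trivialization* of $\Phi$.

**(F2)** The group $E_\varepsilon$ is abelian and contains $Z_\sigma$. For every trivialization, $\varphi_\sigma$ centralizes $E_\varepsilon$, and $c_\varepsilon=\varphi_\sigma\varphi_{\sigma'}^{-1}$ belongs to $E_\varepsilon$.

**(F3)** The groups $M_\sigma$ and $L_\varepsilon$ have finitely many subgroups of each finite index. The map $\widehat E_\varepsilon\to\widehat L_\varepsilon$ is injective. The group $Z_\sigma$ is dense in the kernel of the action of $\widehat C_\sigma$ on $\widehat M_\sigma$.

Choose sets $\Sigma_0$, $\Sigma_1$ of representatives for the orbits of vertices and edges, and orient the edges in $\Sigma_1$. Put
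$$\mathcal Z=\bigoplus_{\sigma\in\Sigma_0}Z_\sigma,\qquad\mathcal E=\bigoplus_{\varepsilon\in\Sigma_1}E_\varepsilon.$$
View elements of $\mathcal Z$ as equivariant families. Define $\delta:\mathcal Z\to\mathcal E$ by $(\delta z)_\varepsilon=z_\sigma z_{\sigma'}^{-1}$, and let $\mathcal T=\mathcal E/\delta\mathcal Z$.

**Proposition 4.1.** *The map $\Phi\mapsto[c]$ is an injective homomorphism $K\to\mathcal T$. If $\mathrm{Out}_0(G)/K$ and $\mathcal T$ are residually finite, then so is $\mathrm{Out}(G)$.*

*Proof.* Two trivializations of $\Phi$ differ by an element of $\mathcal Z$, so $[c]$ is well defined. The map is a homomorphism because trivializations centralize the groups $E_\varepsilon$. If $c=\delta z$, then $z_\sigma^{-1}\varphi_\sigma$ does not depend on $\sigma$. By equivariance, this automorphism commutes with $G$, so it is the identity. This proves injectivity.

Let $P$ be the group of tuples $(\psi_\sigma)_{\sigma\in\Sigma_0}$, with $\psi_\sigma\in\mathrm{Aut}_\sigma$, whose entries all have the same outer class. It maps onto $\mathrm{Out}_0(G)$ with kernel $\prod_{\Sigma_0}C_\sigma$. For every other vertex fix an expression $g\sigma$ with $\sigma\in\Sigma_0$, and put $\psi_{g\sigma}=g\psi_\sigma g^{-1}$.

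The group $P$ acts on $M_\sigma$ by automorphisms. By (F1), it also acts on the *set* $L_\varepsilon$, by
$$\psi\cdot x=\psi_\sigma\,x\,\psi_{\sigma'}^{-1}.$$
Write $H[n]$ for the intersection of the subgroups of index at most $n$ in a group $H$. These actions descend to the finite sets $M_\sigma/M_\sigma[n]$ and $L_\varepsilon/L_\varepsilon[n]$. Let $P_n$ be the kernel of the action on all of these sets, for $\sigma\in\Sigma_0$ and $\varepsilon\in\Sigma_1$. Its image in $\mathrm{Out}_0(G)$ has finite index.

Suppose $\Phi$ lies in every finite index subgroup of $\mathrm{Out}(G)$. Then $\Phi\in K$, and we choose a trivialization $\varphi$, viewed as an element of $P$. Since $\Phi$ lies in the image of $P_n$, some $y^{(n)}\in\prod C_\sigma$ is congruent to $\varphi$ modulo $P_n$.

Let $y\in\prod\widehat C_\sigma$ be an accumulation point of this sequence. Then $y_\sigma$ acts trivially on $\widehat M_\sigma$. Evaluating the second action at $x=1$ gives
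$$y_\sigma y_{\sigma'}^{-1}=c_\varepsilon\quad\text{in }\widehat L_\varepsilon .$$
By (F3), $y$ comes from $\widehat{\mathcal Z}$, and this equation holds in $\widehat E_\varepsilon$. Therefore $[c]$ is trivial in every finite quotient of $\mathcal T$. So $[c]$ is trivial and $\Phi=1$. ∎

## 5. Groups satisfying the criterion

We now prove that (3) implies (2) in Theorem 1.1. This completes the proof of the theorem, since the groups in (2) are residually finite.

By Lemma 2.2 we may assume that $G$ is not unimodular. Then $\Delta\ne1$, and $G$ has trivial center. Spokes are thick by (R3). Every ordinary vertex lies on a thick edge, as otherwise $\Gamma$ would be a rose of $(1,\pm1)$-loops.

### An invariant tree

Let $S$ be obtained from $T$ by collapsing all edges other than spokes. Its vertices are the subtrees $T_A$ and $T_v$. It is a point if there is no ascending vertex.

For every vertex $u$ of $T$, the group $G_u$ fixes no spoke. This is clear if $u$ is ordinary. If $u$ is ascending, it follows from (R1), because $[G_{u'}:G_u]$ is a power of $|q_u|$ for each vertex $u'\in T_u$ fixed by $G_u$. So *each $G_u$ fixes exactly one vertex of $S$.*

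The next lemma adapts [17, Lemmas 7.2 and 7.3].

**Lemma 5.1.** *The action of $G$ on $S$ extends to $\mathrm{Aut}(G)$.*

*Proof.* We first show that automorphisms permute the vertex stabilizers of $S$.

Form a graph whose vertices are the maximal elliptic subgroups, two of them being adjacent if their intersection is not compressible in $G$. By (R2), the stabilizer of an edge of $T_A$ has its fixed set inside $T_A$, and is not compressible in $G$. On the other hand, if ordinary vertices $w,w'$ lie in different subtrees $T_A$, then $G_w\cap G_{w'}$ fixes an ascending vertex and is compressible. So the components of this graph correspond to the subtrees $T_A$. Their stabilizers $A$ are therefore permuted by $\mathrm{Aut}(G)$.

For a non-trivial elliptic subgroup $H$, let $\beta(H)$ be the set of $g\in G$ such that $gHg^{-1}$ commutes with $H$. If the fixed set of $H$ lies in $T_v$, then $\beta(H)=B_v$. Indeed, $R_v$ is abelian and normal in $B_v$, and commuting elliptic elements have a common fixed point.

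Let $v$ be ascending and $\varphi\in\mathrm{Aut}(G)$. Choose a vertex $u$ fixed by $\varphi(G_v)$. The elliptic group $H=\varphi^{-1}(G_u)$ contains $G_v$, so its fixed set lies in $T_v$. Then $H$ is not maximal elliptic, and hence $u$ is ascending. We get
$$\varphi(B_v)=\varphi(\beta(H))=\beta(G_u)=B_u.$$

By (R1) and (R2), the tree $S$ is strongly slide-free: if edges $e,f$ have the same origin and $G_e\subset G_f$, they lie in the same orbit. Forester [11] proved that two minimal, cocompact, strongly slide-free trees with the same elliptic subgroups are equivariantly isomorphic. So every automorphism of $G$ is induced by an automorphism of $S$. The latter is unique, since vertices of $S$ are determined by their stabilizers. ∎

### The framing

Let $U$ be obtained from $T$ by collapsing each $T_v$ to a vertex, still denoted $v$, and subdividing each spoke. Its vertices are the ordinary vertices $w$, the ascending vertices $v$, and the midpoints $m$ of spokes. Define:

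- $\mathrm{Aut}_w$ as the centralizer of $G_w$ in $\mathrm{Aut}(G)$;
- $\mathrm{Aut}_v$ as the centralizer of $B_v$;
- $\mathrm{Aut}_m$, for $m$ the midpoint of a spoke $e$, as the group of automorphisms which fix the edge $e$ of $S$ and centralize $G_e$.

Then $C_w$ is the centralizer of $G_w$ in $G$, while $C_v=1$ and $C_m=G_e$.

The image of $\mathrm{Aut}_w$ in $\mathrm{Out}(G)$ has finite index, because there are finitely many conjugacy classes of maximal elliptic subgroups. The same holds for $\mathrm{Aut}_m$ by Lemma 5.1.

Each ascending vertex $v$ is adjacent to some midpoint $m$. An element of $\mathrm{Aut}_m$ preserves $B_v$ and centralizes $R_v$, which is torsion-free of rank one. So it sends $t_v$ to $rt_v$ for some $r\in R_v$. Its restriction to $B_v$ is inner when $r$ lies in the finite index subgroup $(1-q_v)R_v$. Hence the image of $\mathrm{Aut}_v$ has finite index too.

An edge $\varepsilon$ of $U$ has an endpoint which is not a midpoint, and this determines a vertex of $S$. Let $L_\varepsilon$ be the centralizer of $G_\varepsilon$ in the stabilizer of that vertex. For each endpoint $\sigma$ of $\varepsilon$, the group $\mathrm{Aut}_\sigma$ fixes this vertex of $S$ and centralizes $G_\varepsilon$. This gives the conditions on $L_\varepsilon$ in (F1).

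If $\varepsilon$ has an ascending endpoint $v$, then $L_\varepsilon=R_v$, and we put $E_\varepsilon=R_v$. Otherwise $L_\varepsilon$ is finitely generated by (R2) and Lemma 2.1, and we put $E_\varepsilon=G_\varepsilon$.

Put $M_v=B_v$ and $M_m=G_m$. For ordinary $w$, let $M_w$ be generated by:

- the normalizer of $G_w$ in $G$;
- the groups $L_\varepsilon$, for $\varepsilon$ incident to $w$;
- the cyclic groups $G_u$, for $u$ adjacent to $w$ in $T$.

The group $M_w$ is finitely generated. It normalizes the intersection of the stabilizers of the edges at $w$, which is infinite cyclic. So it is a unimodular GBS group.

**Lemma 5.2.** *These data define a framing, and $\mathrm{Out}_0(G)/K$ embeds in the product of the groups $\mathrm{Out}(M_w)$, taken over the ordinary vertices of $\Gamma$.*

*Proof.* For (F1) it remains to see that $\mathrm{Aut}_w$ normalizes $M_w$. It normalizes the first two kinds of generating subgroups. If $u$ is an ordinary neighbor of $w$, then $G_u$ lies in some $L_\varepsilon$.

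Suppose $wu$ is a spoke with midpoint $m$. Let $\varphi\in\mathrm{Aut}_w$. It fixes the vertex $T_A$ of $S$ containing $w$, and sends the spoke to a spoke with the same stabilizer. By (R2), the two spokes differ by some $x\in A$ normalizing this stabilizer. We may therefore shrink $\mathrm{Aut}_w$ to those elements whose outer classes lie in $\mathrm{Out}_0(G)$, which changes neither $C_w$ nor $\mathrm{Out}_0(G)$. Having done so, we can write $\varphi=x\psi$ with $\psi\in\mathrm{Aut}_m$, and then $x\in L_{wm}$. As $\psi$ centralizes $R_u\supset G_u$, we have $\varphi(G_u)=xG_ux^{-1}\subset M_w$. So $\mathrm{Aut}_w$, thus restricted, normalizes $M_w$.

We check (F2). The group $Z_w$ is the center of $M_w$. By (1), it fixes all thick edges at $w$. It therefore fixes $w$, and all other edges at $w$. So $Z_w\subset E_\varepsilon$. Also $Z_v=1$ and $Z_m=G_m$. Each $\mathrm{Aut}_\sigma$ centralizes the adjacent groups $E_\varepsilon$.

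Let $\varphi$ be a trivialization. To show that $c_\varepsilon\in E_\varepsilon$, we consider four types of edges.

- If $\varepsilon=ww'$ is thick, then $c_\varepsilon$ centralizes $G_w$ and $G_{w'}$, which lie in $M_w\cap M_{w'}$. So $c_\varepsilon\in G_\varepsilon$ by (1).
- If $\varepsilon=ww'$ is not thick, then $w'=gw$ for some $g$ normalizing $G_w$. As $g\in M_w$, we have $\varphi_{w'}=g\varphi_wg^{-1}=\varphi_w$.
- If $\varepsilon=wm$ is half of a spoke $wu$, then $\varphi_w$ centralizes $G_w$ and $G_u$. So it fixes both endpoints of the spoke in $S$. Thus $\varphi_w\in\mathrm{Aut}_m$, and $c_\varepsilon\in C_m=G_\varepsilon$.
- If $\varepsilon=mv$, then $E_\varepsilon=L_\varepsilon$.

Condition (F3) follows from Lemma 2.2 for ordinary vertices and the edges incident to them. For the other vertices $Z_\sigma=C_\sigma$, and for the other edges $E_\varepsilon=L_\varepsilon\simeq\mathbb Z[1/q_v]$.

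Finally, $Q_v$ and $Q_m$ are trivial. If an element of $\mathrm{Aut}_w$ acts on $M_w$ as conjugation by $x\in M_w$, then $x\in C_w$. So $Q_w$ embeds in $\mathrm{Out}(M_w)$. ∎

### The group $\mathcal T$

Each $Z_\sigma$ is trivial or infinite cyclic, and it is non-trivial if $M_\sigma\subset\ker\Delta$. Using $\iota$, we identify $\mathcal Z\otimes\mathbb Q$ with the space of rational-valued functions $y$ on the vertices of $U$ such that
$$y_{g\sigma}=\Delta(g)\,y_\sigma,\qquad y_\sigma=0\ \text{ if }Z_\sigma=1.$$
Then $(\delta y)_\varepsilon=y_\sigma-y_{\sigma'}$.

**Lemma 5.3.** *The group $\mathcal T$ is residually finite, and its torsion subgroup is finite.*

*Proof.* Put $q_\varepsilon=q_v$ if $\varepsilon$ has an ascending endpoint $v$, and $q_\varepsilon=1$ otherwise. Choose coordinates so that $\mathcal Z=\mathbb Z^a$, $\mathcal E=\bigoplus\mathbb Z[1/q_\varepsilon]$, and $\delta$ is an integer matrix. For a prime $p$, let $\delta_p$ be obtained by deleting the rows with $p\mid q_\varepsilon$.

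Each $\delta_p$ is injective over $\mathbb Q$. Indeed, remove from $U$ the ascending vertices $v$ with $p\mid q_v$. An element $y\in\ker\delta_p$ is constant on every remaining component. Each component is preserved by some $g$ with $\Delta(g)\ne1$: this is (R3) if some vertex was removed, and follows from $\Delta\ne1$ otherwise. So $y=0$.

Suppose $c\in\mathcal E$ is trivial in all finite quotients of $\mathcal T$. For each $p$, the system $\delta_py=c$, with the same rows deleted from $c$, is solvable modulo every power of $p$. It thus has a solution $y_p$ in $p$-adic integers, which is unique.

Taking $p$ prime to all the $q_\varepsilon$, we see that the full system $\delta y=c$ has a rational solution $y$. By uniqueness, $y=y_p$ for every $p$. So $y\in\mathbb Z^a$ and $[c]=0$.

A torsion element of $\mathcal T$ has the form $[\delta y]$ with $y\in\mathbb Q^a$ and $\delta y\in\mathcal E$. Then $\delta_py$ is $p$-integral. By Cramer's rule, the $p$-part of the denominator of $y$ divides a fixed non-zero $a\times a$ minor of $\delta_p$. There are only finitely many distinct matrices $\delta_p$, so the denominator of $y$ is bounded. ∎

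Proposition 4.1 now shows that $\mathrm{Out}(G)$ is residually finite.

### A linear representation

Let $n$ be the product of the absolute values of all labels, and $\Lambda=\mathbb Z[1/n]$. Then $\iota$ takes values in $\Lambda$, and $\Delta$ in $\Lambda^*$. Let $G$ act on $\Lambda$ and $\mathbb Q$ through $\Delta$. The image $V$ of $H^1(G;\Lambda)$ in $H^1(G;\mathbb Q)$ is a free $\Lambda$-module of finite rank.

Elements of any $\mathrm{Aut}_\sigma$ fix a non-trivial elliptic element, so they preserve $\iota$. Two representatives of an outer class which preserve $\iota$ differ by an element of $\ker\Delta$, and such an element acts trivially on cohomology. Precomposition therefore defines an action of $\mathrm{Out}_0(G)$ on $V$.

Take the usual presentation of $G$ associated to a maximal subtree of $\Gamma$. Send each vertex generator $x$ to the translation by $\iota(x)$, and each stable letter $t$ to multiplication by $\Delta(t)$. This defines an affine action $\alpha$ of $G$ on $\mathbb Q$, in which every elliptic element $x$ translates by $\iota(x)$. Let $\xi\in V$ be its class.

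**Lemma 5.4.** *If $\Phi\in K$ fixes $\xi$, then its image in $\mathcal T$ has finite order.*

*Proof.* Let $\varphi$ be a trivialization. For each $\sigma$, the action $\alpha\circ\varphi_\sigma$ is the conjugate of $\alpha$ by a translation $y_\sigma\in\mathbb Q$. This translation is unique because $\Delta\ne1$. Uniqueness gives
$$y_{g\sigma}=\Delta(g)\,y_\sigma,\qquad y_\sigma-y_{\sigma'}=\iota(c_\varepsilon).$$
If $Z_\sigma=1$, then $\varphi_\sigma$ fixes some $g\in M_\sigma$ with $\Delta(g)\ne1$, and this forces $y_\sigma=0$. So $y\in\mathcal Z\otimes\mathbb Q$ and $c=\delta y$. ∎

By Proposition 4.1 and Lemmas 5.2–5.4, the homomorphism
$$\mathrm{Out}_0(G)\longrightarrow\prod_w\mathrm{Out}(M_w)\times GL(V)$$
has finite kernel. As $\mathrm{Out}(G)$ is residually finite, it is injective on a finite index subgroup. Applying Lemma 2.2 to the groups $M_w$ completes the proof of Theorem 1.1.

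## 6. Further results

### Finite generation

Let $G$ be a non-solvable GBS group, with $T$ and $\Gamma$ as before.

**Lemma 6.1.** *The reduced labelled graphs representing $G$ have a bounded number of edges. Each of their labels divides an index $[G_u:G_e]$, where $e$ is an edge of $T$ and $u$ is a vertex of $T$ fixed by $G_e$.*

*Proof.* All these graphs have the same first Betti number $b$ [17, Section 2]. There are at most $b$ ascending vertices, and the ordinary vertices correspond to conjugacy classes of maximal elliptic subgroups. This bounds the number of edges.

Let $T'$ be the tree of such a graph. There is an equivariant map $T\to T'$, and it is onto by minimality. So the stabilizer of an edge $e'$ of $T'$ contains some $G_e$. The stabilizer of $o(e')$ is elliptic, so it lies in some $G_u$. ∎

*Proof of Corollary 1.2.* Suppose no edge group is compressible. There is then no ascending vertex, and (R1)–(R3) hold by Lemma 2.1. By Theorem 1.1, $\mathrm{Out}(G)$ is residually finite and virtually torsion-free.

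By Lemmas 2.1 and 6.1, only finitely many reduced labelled graphs represent $G$. Hence $\mathrm{Out}(G)$ acts cocompactly on the spine of the deformation space. This is a contractible complex, and cell stabilizers are virtually $\mathbb Z^k$ [17, Section 5]. In a torsion-free subgroup of finite index, the cell stabilizers have finite classifying spaces. The subgroup therefore has one too, as in [17, Theorem 5.2].

Conversely, suppose $\mathrm{Out}(G)$ is residually finite and some edge group is compressible. By (R2), there is an ascending vertex $v$. Let $e$ be a spoke at $v$, with midpoint $m$.

For $\Phi\in\mathrm{Out}_0(G)$ choose representatives $\varphi_m\in\mathrm{Aut}_m$ and $\varphi_v\in\mathrm{Aut}_v$. Both centralize $R_v$, so $\Phi\mapsto\varphi_m\varphi_v^{-1}$ defines a homomorphism $\mathrm{Out}_0(G)\to R_v/G_e$. It sends $D_e(r)$ to the class of $r$ whenever $D_e(r)\in\mathrm{Out}_0(G)$. Its image thus has finite index in $R_v/G_e$, which is not finitely generated. So $\mathrm{Out}(G)$ is not finitely generated.

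Finally, a compressible edge group yields a subgroup $BS(1,n)$ with $n\ge2$. ∎

### Torsion

*Proof of Theorem 1.3.* By Lemma 2.2 we may assume $\Delta\ne1$. Suppose no edge group is conjugate to a subgroup of itself of index divisible by $p$. By Lemmas 2.1 and 6.1, there are constants $C$, $N$ such that every reduced graph representing $G$ has at most $N$ cells, and all its labels have $p$-adic valuation at most $C$.

Every finite subgroup of $\mathrm{Out}(G)$ preserves a GBS tree [6]. The group of twists has uniformly bounded index in the stabilizer of that tree, and it can only grow under an elementary collapse [17, Proposition 3.8 and the proof of Proposition 3.5]. It therefore suffices to bound the order $p^k$ of an element in the group of twists of a reduced tree $T'$.

Let $\sigma$ range over the vertices and unoriented edges of $T'$. We use the presentation of the group of twists recalled in Section 2. An element of order $p^k$ is given by rational numbers $y_\sigma$ with the following properties:

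- $y_{g\sigma}=\Delta(g)\,y_\sigma$;
- $y_v-y_e\in\iota(G_v)$ whenever $v$ is an endpoint of $e$;
- $p^k$ is the least positive integer taking every $y_\sigma$ into $\iota(G_\sigma)$.

Let $x_\sigma$ generate $G_\sigma$, and let $-d(\sigma)$ be the $p$-adic valuation of $y_\sigma/\iota(x_\sigma)$. The function $d$ is $G$-invariant, with maximum $k$. If $\sigma,\sigma'$ are incident and $d(\sigma)>C$, the second property gives
$$y_{\sigma'}/y_\sigma\equiv1\pmod{p^{\,d(\sigma)-C}},\qquad d(\sigma')\ge d(\sigma)-C.$$

If $k>CN$, it follows that $d\ge k-C(N-1)$ everywhere. So $\Delta(g)=y_{g\sigma}/y_\sigma\equiv1\pmod{p^{k-CN}}$ for all $g\in G$. Since $\Delta\ne1$, this bounds $k$. ∎

**Remark.** Theorem 1.1 shows that $\mathrm{Out}(G)$ is virtually torsion-free whenever it is residually finite. We have not determined which of the remaining GBS groups have $\mathrm{Out}(G)$ virtually torsion-free.

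### Graphs of hyperbolic groups

*Proof of Theorem 1.4.* The result is known for closed surface groups (see [13], [19]), and has been proved for GBS groups. We exclude these cases.

By [20] and [15, Sections 2 and 6], $G$ has a JSJ tree over cyclic groups, whose deformation space is invariant under automorphisms. A non-cyclic vertex group is of one of two types. It may be the free fundamental group of a compact surface with boundary. Otherwise it is *rigid*, that is, elliptic in every cyclic splitting of $G$.

A rigid vertex group lies in a conjugate of one of the given hyperbolic groups. It is quasiconvex there [5, Proposition 1.2], hence hyperbolic. It has no free or cyclic splitting relative to its incident edge groups. By the relative form of the Paulin–Rips theorem [14, Section 7], only finitely many of its outer automorphisms preserve the conjugacy classes of these edge groups.

In particular, we may assume that the JSJ tree is not a point. The center of $G$ is trivial, since a non-cyclic vertex group has trivial center and fixes only one vertex.

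Let $S$ be the tree of cylinders for commensurability [15, Section 7]. The group $\mathrm{Aut}(G)$ acts on it, and it is bipartite. On one side are the surface vertices and the non-cyclic rigid vertices. Edge stabilizers are maximal cyclic subgroups of these vertex groups. On the other side are the commensurability classes of JSJ edge stabilizers.

The stabilizer $A$ of such a class acts cocompactly on the corresponding cylinder, with infinite cyclic stabilizers. Choose a reduced $A$-tree $T_A$ with the same elliptic subgroups, possibly a point or a line. Its non-trivial elliptic subgroups are those in the given commensurability class. None of them is compressible, because $G$ contains no $BS(1,n)$ with $n\geq 2$. So the vertex stabilizers of $T_A$ are its maximal elliptic subgroups. As $A$ varies, they are permuted by $\mathrm{Aut}(G)$.

Construct $U$ equivariantly from $S$ as follows. Blow up each vertex of the second kind into $T_A$. Attach each edge of $S$ to a vertex of $T_A$ fixed by its stabilizer, and subdivide it by a midpoint $m$.

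If an edge $\varepsilon$ of $U$ meets $T_A$, let $L_\varepsilon$ be the centralizer of $G_\varepsilon$ in $A$, and let $E_\varepsilon$ be the center of $L_\varepsilon$. Otherwise $\varepsilon=m\sigma$ with $\sigma$ a rigid or surface vertex. We then put $E_\varepsilon=G_\varepsilon$. We put $L_\varepsilon=G_\varepsilon$ if $\sigma$ is rigid, and $L_\varepsilon=G_\sigma$ if it is a surface vertex. The vertex data are:

| Vertex | $\mathrm{Aut}_\sigma$ | $M_\sigma$ |
|---|---|---|
| rigid | centralizer of $G_\sigma$ | $G_\sigma$ |
| surface | stabilizer of $\sigma$ | $G_\sigma$ |
| midpoint $m$, adjacent to $w\in T_A$ | elements fixing the edge of $S$ and centralizing $G_m$ | $L_{mw}$ |
| $w\in T_A$ | centralizer of $G_w$ | generated by the normalizer of $G_w$ and the adjacent $L_\varepsilon$ |

The preceding paragraphs show that each $\mathrm{Aut}_\sigma$ has an image of finite index. The rest of (F1) follows as in Section 5. For an edge at a rigid vertex, one uses that $G_\varepsilon$ is its own centralizer in $G_\sigma$. By Lemma 2.1, the groups $M_w$ and $M_m$ are unimodular GBS groups.

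If $\varepsilon=\sigma\sigma'$ meets $T_A$, then $L_\varepsilon\subset M_\sigma\cap M_{\sigma'}$. So $Z_\sigma$, $Z_{\sigma'}$ and all the elements $c_\varepsilon$ are central in $L_\varepsilon$. For the other edges, $c_\varepsilon$ centralizes $G_\varepsilon$ and lies in the hyperbolic vertex group, so it lies in $G_\varepsilon$. Moreover $Z_m=G_m$, and $Z_\sigma=1$ at rigid and surface vertices. This gives (F2).

Condition (F3) follows from Lemma 2.2 and two facts about non-abelian free groups: they are subgroup separable, and their completions have trivial center.

The group $\mathrm{Out}_0(G)/K$ embeds in a finite product of groups $\mathrm{Out}(M_w)$, $\mathrm{Aut}(M_m)$ and $\mathrm{Out}(F_n)$. So it is residually finite and virtually torsion-free. The group $\mathcal T$ is finitely generated and abelian. By Proposition 4.1, $\mathrm{Out}(G)$ is residually finite, and $K$ has a finite torsion subgroup.

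Choose a finite index subgroup of $\mathrm{Out}_0(G)$ which meets this finite group trivially and has torsion-free image in $\mathrm{Out}_0(G)/K$. It is torsion-free. ∎
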